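\documentclass[runningheads,11pt]{llncs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newcommand{\bx}{\bm{x}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bE}{\mathbb{E}}
\DeclareMathOperator{\clip}{clip}

\begin{document}
\title{Learning from Wins and Losses\\ in Tullock Contests with Convex Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Learning from Wins and Losses in Tullock Contests}
\authorrunning{}
\institute{}
\maketitle

\begin{abstract}
When the prize in a Tullock contest is indivisible, an agent may learn nothing about her rivals except whether she won. We show that this single bit is enough for myopic agents to reach equilibrium. Each agent keeps a moving average of her wins and best-responds to the belief that matches it. After $O(\epsilon^{-5}\log(1/\epsilon))$ rounds, the expected maximum regret is at most $\epsilon$ in every round. The bound is independent of the number of agents, of their convex cost functions, and of their initial beliefs. We also prove that a parameter-free version, which uses the empirical frequency of wins, converges almost surely to the exact equilibrium without exploration or a minimum output, and that any calibrated way of forecasting one's own wins leads to approximate equilibrium play on average.
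\end{abstract}

\section{Introduction}
In a Tullock contest~\cite{tullock}, agents produce costly output, and each wins a prize with probability proportional to her output. The model is a standard description of lobbying, races for patents, and proof-of-work mining. With convex costs it has a unique equilibrium, and most conclusions drawn from the model are statements about that equilibrium.

These conclusions are credible if agents who do not know each other's costs can find the equilibrium through repeated play. Elkind, Ghosh, and Goldberg~\cite{egg} proved that continuous-time best-response (BR) dynamics finds it, and Ghosh~\cite{ghosh26} recently extended this to agents who adjust at different speeds. In both results, every agent sees the exact total output of her rivals at all times.

This information is often unavailable. A lobbyist finds out whether she got the contract, but not what the other side spent. She may not know how many rivals she has, and if there are many, she will rarely win. Elkind et al.~\cite[Section 6]{egg} ask what can be learned when an agent knows only her own actions and whether she won. There is a second difficulty, which is present even with exact observations. Their discrete-time dynamics needs smaller steps as the agents become more numerous or more unequal, and its bound for reaching an $\epsilon$-approximate equilibrium is $\widetilde O(nB_1^3(1+B_2)\epsilon^{-3})$ steps. Here $n$ is the number of agents, $B_1$ bounds the ratios of marginal costs, and $B_2$ bounds the curvature of the costs.

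We show that one simple rule overcomes both difficulties. An agent forecasts her probability of winning, $q$, by averaging her past wins. She then produces the output $x$ that solves
\[
 x\,c'(x)=q(1-q),
\]
where $c$ is her cost function. This is the only output that can be a BR while winning with probability $q$. Suppose that the agents use moving averages of comparable lengths, truncated near $0$ and $1$, with the lengths and the truncation chosen according to $\epsilon$ alone. Our main result (Theorem~\ref{thm:main}) is that the expected maximum regret is then at most $\epsilon$ in every round after the first $O(\epsilon^{-5}\log(1/\epsilon))$. The same number of rounds works for all contests with convex costs, even if there are so many agents that most of them have not yet won. We know of no earlier instance-independent bound for learning in these contests, even with exact observations.

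We then study two related dynamics. If each agent uses the plain frequency of her wins, as in fictitious play, the outputs converge almost surely to the exact equilibrium, with no truncation (Theorem~\ref{thm:fp}). More generally, this holds for agent-specific step-sizes of order $\eta_i/t$ with $\eta_i\le1$, and the threshold $1$ is sharp (Proposition~\ref{prop:sharp}). Finally, the particular forecasting rule matters little: the agents may use arbitrary, different rules, as long as each is calibrated about her own wins (Theorem~\ref{thm:cal}).

Together, these results show that the equilibrium prediction does not depend on the agents' ability to monitor one another.

\section{Related Work}
Discrete-time BR dynamics converges for homogeneous agents but can cycle otherwise~\cite{ewerhart,gg,ghosh23}. For continuous time, \cite{egg} uses the total regret as a Lyapunov function, and also analyzes small discrete steps and fictitious play under a positive minimum output. \cite{ghosh26} proves convergence for all constant speeds in a class of aggregative games that includes Tullock contests. Its Lyapunov function considers changing an agent's share and the total output in the same proportion, and the ratio of these two quantities is central to our potential function as well. Our dynamics is different: it is discrete and random, and it smooths beliefs rather than actions. No-regret learning under proportional allocation is studied in~\cite{emn,bmad}.

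Bandit algorithms for monotone games~\cite{blm,blzz} also use little information. They estimate gradients by randomly perturbing actions, and in smooth, strongly monotone games they reduce the squared distance to equilibrium at rates $t^{-1/3}$ and about $t^{-1/2}$, respectively. Their constants depend on the number of agents and on the smoothness and monotonicity parameters. Tullock contests have no uniform bounds on these parameters, and their utilities are discontinuous at the origin.

Describing an agent by her share is the standard way to prove uniqueness of equilibrium~\cite{so,ch}. Maheswaran and Ba\c{s}ar~\cite{mb} already turn an observed share into the bid that would make this share optimal, and they prove local stability of the resulting deterministic scheme. We use the same map from shares to outputs. Our contribution is the global analysis under win/loss feedback.

The frequency version of our dynamics is a nonlinear urn process (see~\cite{pemantle}). Its step-size threshold is analogous to the one found by Lamberton, Pag\`es, and Tarr\`es~\cite{lpt} for the two-armed bandit algorithm. Foster and Vohra~\cite{fv} show that best-responding to calibrated forecasts of the opponents' actions leads to correlated equilibria, and Kakade and Foster~\cite{kf} obtain Nash equilibria from a public forecast. Our forecasts are private and concern only the forecaster's own wins.

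\section{Preliminaries}
There are $n\ge2$ agents and a prize of value $1$. Agent $i$ produces $x_i\ge0$. Write $\bx=(x_1,\dots,x_n)$, $s=\sum_jx_j$, and $s_{-i}=s-x_i$. She wins with probability $p_i=x_i/s$ (or $1/n$ if $s=0$), and her utility is
\[
 u_i(x_i,s_{-i})=p_i-c_i(x_i).
\]
As in~\cite{egg}, each $c_i$ is twice differentiable and convex, with $c_i(0)=0$ and $c_i'(x)>0$ for $x>0$. We write $y_+=\max(y,0)$, and logarithms are natural.

\subsection{Best-Response to a Forecast}
The function $x\mapsto xc_i'(x)$ increases continuously and strictly from $0$ to $\infty$. For a \emph{forecast} $q\in(0,1)$, we can therefore define $X_i(q)>0$ and $S_i(q)$ by
\begin{equation}\label{eq:X}
 X_i(q)\,c_i'(X_i(q))=q(1-q),\qquad S_i(q)=\frac{X_i(q)}{q}=\frac{1-q}{c_i'(X_i(q))}.
\end{equation}
Agent $i$'s utility is concave in $x_i$, with derivative $(1-p_i)/s-c_i'(x_i)$. So $X_i(q)$ is her BR to the belief $s_{-i}=(1-q)S_i(q)$. Under this belief, the total output is $S_i(q)$ and she wins with probability $q$. Note that $X_i(q)\le X_i(1/2)$, and $X_i(q)\to0$ as $q\to0$.

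The next lemma gives bounds that are the same for all cost functions.

\begin{lemma}\label{lm:S}
The function $\log S_i$ is locally Lipschitz on $(0,1)$, and almost everywhere
\[
 1\le-(\log S_i)'(q)\le\frac1{\min(q,1-q)}.
\]
\end{lemma}
\begin{proof}
Since $c_i'$ is nondecreasing, $\log x$ is a nondecreasing $1$-Lipschitz function of $\log(xc_i'(x))$. Hence $\log X_i$ is locally Lipschitz, and at almost every $q$ its derivative is $\lambda(\frac1q-\frac1{1-q})$ for some $\lambda\in[0,1]$. Thus $-(\log S_i)'(q)=\frac{1-\lambda}{q}+\frac{\lambda}{1-q}$.
\qed\end{proof}

\subsection{Win-Rate Dynamics}
In round $t=1,2,\dots$, agent $i$ holds a forecast $q_i(t)$ and produces $x_i(t)=X_i(q_i(t))$. A winner is drawn with probabilities $p_i(t)=x_i(t)/s(t)$. Agent $i$ observes only $w_i(t)$, which is $1$ if she wins and $0$ otherwise. We write $\bE_t$ for expectation given everything that precedes this draw.

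Fix $\delta>0$, and let $\clip(y)$ be the point of $[\delta,1-\delta]$ nearest to $y$. In the \emph{win-rate dynamics}, agent $i$ has a step-size $\alpha_i$, starts from any $q_i(1)\in[\delta,1-\delta]$, and updates
\begin{equation}\label{eq:dyn}
 q_i(t+1)=\clip\bigl(q_i(t)+\alpha_i(w_i(t)-q_i(t))\bigr).
\end{equation}
She needs to know her own cost function, but neither $n$ nor the costs of the others.

\subsection{Equilibrium}
\begin{definition}[Regret and Approximate Equilibrium]
The regret of agent $i$ at $\bx$ is $V_i(\bx)=\sup_{y\ge0}u_i(y,s_{-i})-u_i(x_i,s_{-i})$. The profile $\bx$ is an $\epsilon$-approximate equilibrium if $\max_iV_i(\bx)\le\epsilon$, and an equilibrium if $\max_iV_i(\bx)=0$.
\end{definition}
There is a unique equilibrium $\bx^*$, and at least two agents have positive output in it~\cite{so,ch}. Let $s^*$ be its total output and $p_i^*=x_i^*/s^*$. The first-order conditions give
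\begin{equation}\label{eq:eq}
 S_i(p_i^*)=s^*\ \text{ if }p_i^*>0,\qquad
 S_i(q)\le(1-q)s^*\text{ for all }q\ \text{ if }p_i^*=0,
\end{equation}
where the second statement uses $c_i'(0)\ge1/s^*$.

\section{Convergence of Win-Rate Dynamics}\label{sec:main}
This section bounds the time that the dynamics~\eqref{eq:dyn} needs to reach an approximate equilibrium. All constants in it are absolute.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ for which the following holds in every Tullock contest with convex costs. Let $0<\delta\le1/10$, $0<\alpha\le\delta^2/100$, and $R\ge1$, and suppose that all step-sizes lie in $[\alpha/R,\alpha]$. Then, from any initial forecasts,
\[
 \bE\Bigl[\max_iV_i(\bx(t))\Bigr]\le C\Bigl(\delta+\frac{R\alpha}{\delta^3}\Bigr)
 \qquad\text{for every }\ t\ge\frac{CR}{\alpha\delta}\log\frac R\alpha .
\]
If $p_i^*\ge\delta$ for all $i$, then for the same $t$, both $\bE[\max_iV_i(\bx(t))]$ and $\bE[\max_i(\sqrt{x_i(t)/x_i^*}-1)^2]$ are at most $CR\alpha/\delta^3$.
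\end{theorem}

Taking $\delta=\Theta(\epsilon)$ and $\alpha=\delta^4/R$ makes the expected maximum regret at most $\epsilon$ after
\[
 O\bigl(R^2\epsilon^{-5}\log(R/\epsilon)\bigr)
\]
rounds. By Markov's inequality, each later profile is an $(\epsilon/\zeta)$-approximate equilibrium with probability at least $1-\zeta$. To bound the sum of the regrets, replace $\epsilon$ by $\epsilon/n$; the time is still independent of the costs. If all equilibrium shares are at least a fixed $\delta$, and $R$ is fixed, the second statement reduces the time to $O(\epsilon^{-1}\log(1/\epsilon))$.

For intuition, ignore the clipping and suppose that the step-sizes are equal and the forecasts sum to one. The expected change of $q_i$ is then proportional to $q_i(S_i(q_i)-\sum_jq_jS_j(q_j))$. This is a replicator equation with decreasing payoffs, for which relative entropy is a Lyapunov function. That structure is lost when the step-sizes differ, and with clipping the forecasts can sum to far more than one. The following identity replaces it.

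\begin{lemma}\label{lm:id}
Let $(\pi_i)$ be a probability vector, and let $a_i,m_i>0$. Put $\sigma=\sum_im_ia_i$, $p_i=m_ia_i/\sigma$, and $r_i=\pi_ia_i/m_i$. Then
\[
 \sum_i(1-r_i)(p_i-m_i)=-A-B,\quad\text{where }\
 A=\sum_i(\pi_i-m_i)(a_i-1),\quad B=\sum_i\pi_i\frac{(a_i-\sigma)^2}{\sigma}.
\]
\end{lemma}
\begin{proof}
The left side equals
\[
 \sum_i(m_i-\pi_ia_i)\Bigl(\frac{a_i}\sigma-1\Bigr)=1-\sum_im_i+\sum_i\pi_ia_i-\sum_i\frac{\pi_ia_i^2}{\sigma}.
\]
Now add $A=\sum_i\pi_ia_i-1-\sigma+\sum_im_i$ and $B=\sum_i\pi_ia_i^2/\sigma-2\sum_i\pi_ia_i+\sigma$. The result is $0$.
\qed\end{proof}

We prove the theorem next, leaving two elementary estimates (Lemmas~\ref{lm:psi} and~\ref{lm:regret}) to Appendix~\ref{app:proofs}.

\begin{proof}[Theorem~\ref{thm:main}]
We first fix a reference point. The map that sends a vector of forecasts to the resulting vector of clipped winning probabilities is continuous on $[\delta,1-\delta]^n$. By Brouwer's theorem, it has a fixed point $\bq^\circ$. If $p_i^*\ge\delta$ for all $i$, we choose $q_i^\circ=p_i^*$, which is a fixed point by~\eqref{eq:eq}. Let
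\[
 x_i^\circ=X_i(q_i^\circ),\qquad s^\circ=\sum_ix_i^\circ,\qquad \pi_i=\frac{x_i^\circ}{s^\circ},\qquad \beta_i=\frac{\pi_i}{q_i^\circ}=\frac{S_i(q_i^\circ)}{s^\circ}.
\]
Since $q_i^\circ=\clip(\pi_i)$, we have $q_i^\circ=\delta$ whenever $\beta_i<1$, and $q_i^\circ=1-\delta$ whenever $\beta_i>1$. Agents with $\beta_i\ge1$ have $\pi_i\ge\delta$, so there are at most $1/\delta$ of them.

For $q\in(0,1)$, define
\begin{equation}\label{eq:psi}
 a_i(q)=\frac{S_i(q)}{S_i(q_i^\circ)},\quad b_i(q)=\frac q{q_i^\circ},\quad r_i(q)=\frac{a_i(q)}{b_i(q)},\quad
 \Psi_i(q)=\int_{q_i^\circ}^q(1-r_i(y))\,dy .
\end{equation}
We omit the argument when it is the current forecast $q_i$. By Lemma~\ref{lm:S}, $a_i$ and $b_i$ lie on opposite sides of $1$, and $r_i$ is decreasing. So $\Psi_i$ is convex, with minimum $0$ at $q_i^\circ$. Our potential function is
\[
 W=\sum_i\Bigl(\frac1{\alpha_i}+\gamma_i\Bigr)\Psi_i,\qquad\text{where }\gamma_i=(1-\beta_i)_+ .
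\]
Writing $\Psi=\sum_i\Psi_i$, we have $\Psi\le\alpha W\le2R\Psi$.

We apply Lemma~\ref{lm:id} with $m_i=\beta_iq_i=\pi_ib_i$. As $m_ia_i=x_i/s^\circ$, we get $\sigma=s/s^\circ$, the $p_i$ of the lemma are the actual winning probabilities, and its $r_i$ agree with~\eqref{eq:psi}. Moreover, $A=\sum_iA_i$, where $A_i=\pi_i(1-b_i)(a_i-1)\ge0$.

\begin{lemma}\label{lm:psi}
If $q_i\in[\delta,1-\delta]$, then:
\begin{enumerate}
\item[(a)] $\Psi_i\ge(\sqrt{q_i}-\sqrt{q_i^\circ})^2\ge\delta(\sqrt{b_i}-1)^2$ and $\Psi_i\ge\delta(\sqrt{a_i}-1)^2$;
\item[(b)] $A_i\ge\delta\beta_i\Psi_i/3$;
\item[(c)] $\pi_ia_i\le2\pi_i+2A_i/\delta$;
\item[(d)] $\Psi_i\le\delta^{-3}$, and $\Psi_i\le q_i-\delta$ if $\beta_i<1$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lm:regret}
If all forecasts lie in $[\delta,1-\delta]$, then for every $i$ we have $(\sqrt{x_i/x_i^\circ}-1)^2\le\Psi/\delta$ and $V_i(\bx)=O(\delta+\Psi/\delta)$. If $\beta_i=1$, then $V_i(\bx)=O(\Psi/\delta)$.
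\end{lemma}

By Lemma~\ref{lm:regret}, it suffices to show that $\bE[\Psi(t)]=O(R\alpha/\delta^2)$ for the stated values of $t$.

\paragraph{Warm-Up Phase}
The initial potential can grow with $n$. We show that this dependence soon disappears, because there is only one win per round. Induction on~\eqref{eq:dyn} gives
\[
 q_i(t+1)\le\max\bigl(\delta,(1-\alpha_i)^t\bigr)+\alpha_i\sum_{\tau\le t}w_i(\tau).
\]
For $t_0=\lceil(R/\alpha)\log(1/\delta)\rceil$, the maximum equals $\delta$, and so $\sum_i(q_i(t_0+1)-\delta)\le\alpha t_0$. At most $1/\delta$ agents have $\beta_i\ge1$. Hence Lemma~\ref{lm:psi}(d) yields
\begin{equation}\label{eq:warm}
 \Psi(t_0+1)\le\delta^{-4}+\alpha t_0\le2R\delta^{-4}.
\end{equation}

\paragraph{Main Phase}
The potential contracts in expectation, up to an error that does not grow with $n$.

\begin{lemma}\label{lm:drift}
In every round, $\bE_t[W(t+1)]\le W(t)-\frac\delta6\Psi(t)+\frac{48\alpha}\delta$.
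\end{lemma}
\begin{proof}
Write $q_i=q_i(t)$ and $q_i^+=q_i(t+1)$. We compare the true update with the virtual update
\[
 \tilde q_i=q_i+\alpha_i(w_i-m_i),
\]
which is not clipped. We have $m_i\le1$: this is clear if $\beta_i\le1$, and otherwise $q_i\le q_i^\circ$ and $m_i\le\pi_i$. So $|\tilde q_i-q_i|\le\alpha$. We claim that
\begin{equation}\label{eq:virtual}
 (1+\alpha_i\gamma_i)\,\Psi_i(q_i^+)\le\Psi_i(\tilde q_i).
\end{equation}
Note that $q_i^+=\clip(\tilde q_i-\alpha_i(1-\beta_i)q_i)$. The claim is trivial if $q_i^+=q_i^\circ$, so assume otherwise.
\begin{itemize}
\item If $\beta_i=1$, then $q_i^+=\clip(\tilde q_i)$ lies between $\tilde q_i$ and $q_i^\circ$, and $\gamma_i=0$.
\item If $\beta_i>1$, then $\tilde q_i\le q_i^+<1-\delta=q_i^\circ$, and again $\gamma_i=0$.
\item If $\beta_i<1$, then $q_i^\circ=\delta<q_i^+\le\tilde q_i-\alpha_i\gamma_iq_i$. Since $q_i\ge\tilde q_i-\delta$, we get $q_i^+-\delta\le(1-\alpha_i\gamma_i)(\tilde q_i-\delta)$. Convexity gives $\Psi_i(q_i^+)\le(1-\alpha_i\gamma_i)\Psi_i(\tilde q_i)$.
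\end{itemize}
In each case~\eqref{eq:virtual} follows.

Lemma~\ref{lm:S} gives $|(\log r_i)'(q)|\le2/\min(q,1-q)$. So for any $q,q'\in(0,1)$, with $d=|q'-q|$ and $\mu=\min(q,q',1-q,1-q')$,
\begin{equation}\label{eq:taylor}
 \Psi_i(q')\le\Psi_i(q)+(1-r_i(q))(q'-q)+r_i(q)\,d\,\bigl(e^{2d/\mu}-1\bigr).
\end{equation}
For $q=q_i$ and $q'=\tilde q_i$, we have $\mu\ge\delta/2$ and $2d/\mu\le1$, so the last term is at most $8r_id^2/\delta$. Also,
\[
 r_i\,\bE_t[(w_i-m_i)^2]\le r_i(p_i+m_i)=\pi_i\Bigl(\frac{a_i^2}\sigma+a_i\Bigr).
\]
Since $\sum_i\pi_ia_i^2/\sigma\le B+2\sum_i\pi_ia_i$, Lemma~\ref{lm:psi}(c) shows that these terms sum to at most $B+6+6A/\delta$. Divide~\eqref{eq:taylor} by $\alpha_i$, take expectations, and sum over $i$. Using~\eqref{eq:virtual}, Lemma~\ref{lm:id}, and then $\alpha\le\delta^2/100$, we get
\begin{align*}
 \bE_t[W(t+1)]&\le\sum_i\frac{\Psi_i}{\alpha_i}-A-B+\frac{8\alpha}\delta\Bigl(B+6+\frac{6A}\delta\Bigr)\\
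 &\le W(t)-\sum_i\gamma_i\Psi_i-\frac A2+\frac{48\alpha}\delta .
\end{align*}
By Lemma~\ref{lm:psi}(b), $\gamma_i\Psi_i+A_i/2\ge(\gamma_i+\delta\beta_i/6)\Psi_i\ge\delta\Psi_i/6$.
\qed\end{proof}

As $\Psi\ge\alpha W/(2R)$, Lemma~\ref{lm:drift} gives $\bE_t[W(t+1)]\le(1-\frac{\alpha\delta}{12R})W(t)+\frac{48\alpha}\delta$. Iterating from round $t_0+1$ and using~\eqref{eq:warm},
\[
 \bE[\Psi(t)]\le\alpha\,\bE[W(t)]\le\frac{4R^2}{\delta^4}\exp\Bigl(-\frac{\alpha\delta(t-t_0-1)}{12R}\Bigr)+\frac{576R\alpha}{\delta^2}.
\]
The first term is at most $R\alpha/\delta^2$ once $t\ge t_0+1+\frac{12R}{\alpha\delta}\log\frac{4R}{\alpha\delta^2}$. Since $\alpha\le\delta^2/100$, this threshold is $O(\frac R{\alpha\delta}\log\frac R\alpha)$.
\qed\end{proof}

\begin{remark}
The proof uses only that $w_i\ge0$, $\sum_iw_i=1$, and $\bE_t[w_i]=p_i$. It therefore also covers a divisible prize, where $w_i=p_i$. In that case the dynamics and its guarantee are deterministic.
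\end{remark}

\section{Related Dynamics (Fictitious Play and Calibrated Forecasts)}\label{sec:other}
We now remove the truncation, and then the assumption that forecasts are moving averages. Both results rest on Lemma~\ref{lm:id}. The proofs are in Appendix~\ref{app:proofs}.

\subsection{Fictitious Play: Best-Response to the Frequency of Wins}
Let agent $i$ start from any $q_i(1)\in(0,1)$ and use step-sizes $\alpha_i(t)\in(0,1)$ without clipping:
\begin{equation}\label{eq:fp}
 q_i(t+1)=q_i(t)+\alpha_i(t)(w_i(t)-q_i(t)).
\end{equation}
The basic case is $\alpha_i(t)=1/(t+1)$, where $q_i(t+1)=(q_i(1)+\sum_{\tau\le t}w_i(\tau))/(t+1)$ is her frequency of wins. There is now a danger that bad luck perpetuates itself: an agent who loses produces less, so she wins less often and may never discover that she should compete. With probability one, this does not happen.

\begin{theorem}\label{thm:fp}
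Suppose that, for every agent $i$, the sequence $t\alpha_i(t)$ is nondecreasing and at most $1$. Then, in every Tullock contest with convex costs and from any initial forecasts, the dynamics~\eqref{eq:fp} satisfies $\bx(t)\to\bx^*$ almost surely.
\end{theorem}

For example, we may take $\alpha_i(t)=\eta_i/(t+k_i)$ with any $\eta_i\in(0,1]$ and $k_i>0$. The theorem allows agents who are inactive at the equilibrium, and it needs no minimum output. Its constant $1$ cannot be increased.

\begin{proposition}\label{prop:sharp}
Consider three agents with $c_i(x)=x$, so that $x_i^*=2/9$. Suppose that agents $2$ and $3$ satisfy the assumption of Theorem~\ref{thm:fp}, while $t\alpha_1(t)\to\eta>1$. Then, with positive probability, agent $1$ never wins and $x_1(t)\to0$.
\end{proposition}

So an agent who discounts the past can be driven out by an early run of losses. The clipping in~\eqref{eq:dyn} protects her against this.

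\subsection{Best-Response to Calibrated Forecasts}
Fix $0<\delta\le1/10$. Let each agent choose $q_i(t)\in[\delta,1-\delta]$ by any rule that does not anticipate the draws, and produce $X_i(q_i(t))$. Call agent $i$ \emph{calibrated} if, for every Lipschitz function $f$ on $[\delta,1-\delta]$ with $f(\delta)\le0\le f(1-\delta)$, almost surely
\begin{equation}\label{eq:cal}
 \liminf_{T\to\infty}\frac1T\sum_{t\le T}f(q_i(t))\,(w_i(t)-q_i(t))\ge0 .
\end{equation}
If $f$ vanishes at both endpoints, we can apply~\eqref{eq:cal} to $f$ and $-f$, and we obtain the weak calibration condition of~\cite{kf}. The sign restriction lets an agent who forecasts $\delta$ win less often than that, and one who forecasts $1-\delta$ win more often.

\begin{theorem}\label{thm:cal}
If all agents are calibrated, then almost surely
\[
 \limsup_{T\to\infty}\frac1T\sum_{t\le T}\max_iV_i(\bx(t))=O(\delta),
\]
with an absolute constant. If also $p_i^*\ge\delta$ for all $i$, then $\frac1T\sum_{t\le T}\|\bx(t)-\bx^*\|\to0$ almost surely. Any agent who follows~\eqref{eq:dyn} with nonincreasing step-sizes $\alpha_i(t)$ such that $\alpha_i(t)\to0$ and $t\alpha_i(t)\to\infty$ is calibrated.
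\end{theorem}

In particular, the agents may learn on entirely different time scales, such as $t^{-0.1}$ and $t^{-0.9}$.

\section{Conclusion and Future Research}
Agents in a Tullock contest with convex costs can reach equilibrium from their own wins and losses. The time needed for an approximate equilibrium can be bounded in terms of the accuracy alone, and plain frequencies lead to the exact equilibrium almost surely.

We do not claim that the exponent $5$ is optimal, and finding the best instance-independent exponent is a natural open problem. Another is to find a single schedule, not tuned to $\epsilon$, that combines exact convergence with a uniform rate in every round. Finally, the sign of the drift in Lemma~\ref{lm:id} requires only that each $S_i$ be decreasing. The method may therefore extend to risk-averse contestants and to other aggregative games with decreasing share functions.

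\appendix
\section{Omitted Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lm:psi}}
\begin{proof}
We drop the index $i$.

(a) The numbers $a$ and $1/b$ lie on the same side of $1$. So $1-r$ has the same sign as $1-a$ and $1-1/b$, and is at least as large as either in absolute value. We also use $y-1-\log y\ge(\sqrt y-1)^2$, which follows from $\log\sqrt y\le\sqrt y-1$. First,
\[
 \Psi\ge\int_{q^\circ}^q\Bigl(1-\frac{q^\circ}y\Bigr)dy=q^\circ(b-1-\log b)\ge q^\circ(\sqrt b-1)^2=(\sqrt q-\sqrt{q^\circ})^2,
\]
and $q^\circ\ge\delta$. Second, the derivative of $a-1-\log a$ with respect to $q$ is $(1-a)\cdot(-\log a)'$, and $0<(-\log a)'\le1/\delta$ by Lemma~\ref{lm:S}. Hence
\[
 \delta(a-1-\log a)\le\int_{q^\circ}^q(1-a(y))\,dy\le\Psi .
\]

(b) By Lemma~\ref{lm:S}, $|\log a|\ge|q-q^\circ|$, so $|a-1|\ge1-e^{-|q-q^\circ|}\ge|q-q^\circ|/2$. As $b\ge q\ge\delta$,
\[
 |1-r|\le\frac{|a-1|}b+\frac{|q-q^\circ|}q\le\frac{3|a-1|}\delta .
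\]
Convexity gives $\beta\Psi\le\beta|q-q^\circ|\,|1-r|=\pi|1-b|\,|1-r|\le3A/\delta$.

(c) This is clear if $a\le2$. Otherwise $q<q^\circ$ and $1/2<\log a\le(q^\circ-q)/\delta\le(1-b)/\delta$. So $\pi(a-1)\le2A/\delta$.

(d) Integrating the upper bound of Lemma~\ref{lm:S} over $[\delta,1-\delta]$ gives $a\le\delta^{-2}$. Hence $r\le\delta^{-3}$ and $\Psi\le|1-r|\le\delta^{-3}$. If $\beta<1$, then $q^\circ=\delta$ and the integrand in~\eqref{eq:psi} is at most $1$.
\qed\end{proof}

\subsection{Proof of Lemma~\ref{lm:regret}}
\begin{proof}
Let $\rho=\sqrt{\Psi/\delta}$. By Lemma~\ref{lm:psi}(a), $\sqrt{a_j}$ and $\sqrt{b_j}$ are within $\rho$ of $1$ for every $j$. The ratio $x_j/x_j^\circ=a_jb_j$ lies between $a_j$ and $b_j$, which proves the first statement.

We always have $V_i\le1+c_i(x_i)\le1+x_ic_i'(x_i)\le5/4$, so we may assume $\rho\le1/2$. Put $z=s_{-i}$. The ratios $\sigma=s/s^\circ$ and $z/((1-\pi_i)s^\circ)$ are weighted averages of ratios $x_j/x_j^\circ$, so both lie in $[(1-\rho)^2,(1+\rho)^2]$.

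Let $g=c_i'(x_i)=(1-q_i)/S_i(q_i)$. Bounding $c_i$ from below by its tangent at $x_i$ gives
\begin{equation}\label{eq:tangent}
 V_i\le\sup_{y\ge0}\Bigl(\frac y{y+z}-gy\Bigr)-p_i+gx_i=(1-\sqrt{gz})_+^2-p_i+gx_i .
\end{equation}

Suppose first that $\beta_i<1$. Then $\pi_i<\delta\le q_i=\delta b_i\le9\delta/4$ and $S_i(q_i)\le S_i(q_i^\circ)<s^\circ$. Therefore
\[
 gz\ge(1-q_i)(1-\pi_i)(1-\rho)^2\ge(1-q_i)^2(1-\rho)^2 .
\]
Since $gx_i\le q_i$, inequality~\eqref{eq:tangent} gives $V_i\le(q_i+\rho)^2+q_i=O(\delta+\rho^2)$.

Now suppose that $\beta_i\ge1$. Dropping the positive part in~\eqref{eq:tangent} and using $1-p_i=z/s$, we get
\[
 V_i\le\bigl(\sqrt{z/s}-\sqrt{gs}\bigr)^2 .
\]
Here $\sqrt{z/s}=\sqrt{1-\pi_i}+O(\rho)$. Further, $gs=(1-q_i)\sigma/(\beta_ia_i)$, and Lemma~\ref{lm:psi}(a) gives
\[
 \bigl|\sqrt{1-q_i}-\sqrt{1-q_i^\circ}\bigr|\le\frac{|q_i-q_i^\circ|}{2\sqrt\delta}\le\frac{|\sqrt{q_i}-\sqrt{q_i^\circ}|}{\sqrt\delta}\le\rho .
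\]
So $\sqrt{gs}=\sqrt{(1-q_i^\circ)/\beta_i}+O(\rho)$. If $\beta_i=1$, the two leading terms are equal, and $V_i=O(\rho^2)$. If $\beta_i>1$, both are at most $\sqrt\delta$, and $V_i=O(\delta+\rho^2)$.
\qed\end{proof}

\subsection{Proof of Theorem~\ref{thm:fp}}
We use two standard results. L\'evy's extension of the Borel--Cantelli lemma~\cite[Theorem 12.15]{williams} says that, almost surely, adapted events occur infinitely often if their conditional probabilities given the past have an infinite sum. The Robbins--Siegmund theorem~\cite{rs} concerns nonnegative adapted sequences with $\bE_t[W(t+1)]\le W(t)-Z(t)+\xi(t)$. It says that if $\sum_t\xi(t)<\infty$ almost surely, then almost surely $W(t)$ converges and $\sum_tZ(t)<\infty$.

\begin{proof}
In this proof, $C$ denotes deterministic constants that may depend on the contest, the initial forecasts, and the step-sizes.

\paragraph{Every agent keeps winning.}
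Let $N_i(t)$ and $L_i(t)$ count agent $i$'s wins and losses before round $t$. Since $\alpha_i(1)\le t\alpha_i(t)\le1$, equation~\eqref{eq:fp} gives
\[
 tq_i(t+1)\ge(t-1)q_i(t)+\alpha_i(1)w_i(t).
\]
We sum this from $t=2$, use $q_i(2)=(1-\alpha_i(1))q_i(1)+\alpha_i(1)w_i(1)$, and argue in the same way for $1-q_i$. This yields
\begin{equation}\label{eq:count}
 q_i(t)\ge\frac{1+N_i(t)}{Ct},\qquad 1-q_i(t)\ge\frac{1+L_i(t)}{Ct}.
\end{equation}
Outputs are bounded, so $s$ and $c_i'(x_i)$ are bounded. By~\eqref{eq:X} and~\eqref{eq:count}, $p_i(t)\ge1/(Ct)$. Hence $N_i(t)\to\infty$ almost surely.

\paragraph{The potential.}
Apply Lemma~\ref{lm:id} with $\pi_i=p_i^*$, $m_i=q_i$, and $a_i=S_i(q_i)/s^*$. Then $\sigma=s/s^*\le\bar\sigma$, where $\bar\sigma=\sum_jX_j(1/2)/s^*$. By~\eqref{eq:eq} and Lemma~\ref{lm:S}, each term $(p_i^*-q_i)(a_i-1)$ of $A$ is nonnegative, and it is bounded away from $0$ when $q_i$ is bounded away from $p_i^*$. Define
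\[
 r_i(q)=\frac{p_i^*S_i(q)}{s^*q},\qquad \Psi_i(q)=\int_{p_i^*}^q(1-r_i(y))\,dy,\qquad W(t)=\sum_i\frac{\Psi_i(q_i(t))}{t\alpha_i(t)} .
\]
If $p_i^*=0$, then $\Psi_i(q)=q$. In all cases, $\Psi_i$ is convex and nonnegative, vanishes only at $p_i^*$, and satisfies~\eqref{eq:taylor}. The weights $1/(t\alpha_i(t))$ are nonincreasing and lie in $[1,C]$.

\paragraph{The error terms.}
Apply~\eqref{eq:taylor} with $q=q_i(t)$ and $q'=q_i(t+1)$. We have $\mu\ge(1-\alpha_i(t))\min(q,1-q)$, and $1-\alpha_i(t)$ is bounded away from $0$. Since $d\le1/t$, inequality~\eqref{eq:count} shows that $d/\mu\le C$. So the last term of~\eqref{eq:taylor} is at most $Cr_id^2/(q(1-q))$. As $d=\alpha_i(t)(1-q)$ after a win and $d=\alpha_i(t)q$ after a loss, this is at most $C\pi_ia_ie_i(t)$, where
\[
 e_i(t)=\frac1{t^2}\Bigl(\frac{w_i(t)}{q_i(t)^2}+\frac{1-w_i(t)}{(1-q_i(t))^2}\Bigr).
\]
By~\eqref{eq:count}, the $j$th win and the $j$th loss each contribute at most $C/j^2$ to $\sum_te_i(t)$. So this sum is at most $C$. Consequently $\bar e_i(t)=\bE_t[e_i(t)]$ has an almost surely finite sum.

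If $a_i\le2\bar\sigma$, then $\pi_ia_i\bar e_i\le C\bar e_i$. If $a_i>2\bar\sigma$, then $p_i/q_i=a_i/\sigma>2$. In that case $q_i<1/2$ and $(1-q_i)^{-2}\le4\le p_i/q_i^2$, so
\[
 \pi_ia_i\bar e_i\le\frac{2}{t^2q_i}\cdot\frac{\pi_ia_i^2}\sigma\le\frac{8}{t^2q_i}\cdot\frac{\pi_i(a_i-\sigma)^2}\sigma\le\frac{C\,B(t)}{t(1+N_i(t))}.
\]

\paragraph{Convergence.}
By Lemma~\ref{lm:id}, the expected first-order change of $W$ is $-(A(t)+B(t))/t$. Therefore $\bE_t[W(t+1)]\le W(t)-A(t)/t+\xi(t)$, where
\[
 \xi(t)=C\sum_i\bar e_i(t)+\frac{B(t)}t\Bigl(\sum_i\frac C{1+N_i(t)}-1\Bigr)_+ .
\]
Almost surely, the first part is summable and the second is eventually zero. Hence, almost surely, $W(t)$ converges and $\sum_tA(t)/t<\infty$. The latter implies that $A(t)\to0$ along a subsequence. Along it, $q_i(t)\to p_i^*$ for all $i$, so $W(t)\to0$. Thus the limit of $W$ is $0$, and $q_i(t)\to p_i^*$ along the whole sequence. By~\eqref{eq:X} and~\eqref{eq:eq}, $x_i(t)\to x_i^*$.
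\qed\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}}
\begin{proof}
As long as agent $1$ has not won, her output is a deterministic number
\[
 y(t)\le q_1(1)\prod_{\tau<t}(1-\alpha_1(\tau)).
\]
Since $t\alpha_1(t)\to\eta>1$, we have $\sum_ty(t)<\infty$. Given that agent $1$ loses a round, the winner is chosen between agents $2$ and $3$ in proportion to their outputs. Let $\bE'$ and $s'(t)$ denote expectation and total output in the process with only these two agents. Summing over the possible sequences of winners gives
\[
 \Pr[\text{agent $1$ loses rounds }1,\dots,T]=\bE'\Bigl[\prod_{t\le T}\frac{s'(t)}{s'(t)+y(t)}\Bigr].
\]
By Theorem~\ref{thm:fp}, $s'(t)\to1/2$ almost surely. So the infinite product is almost surely positive. Letting $T\to\infty$ and using bounded convergence completes the proof.
\qed\end{proof}

\subsection{Proof of Theorem~\ref{thm:cal}}
\begin{proof}
We use the reference point and the notation of Section~\ref{sec:main}. The function $f_i=1-r_i$ is Lipschitz on $[\delta,1-\delta]$, is increasing, and vanishes at $q_i^\circ$. So it is admissible in~\eqref{eq:cal}. Since $p_i-q_i=(p_i-m_i)-(1-\beta_i)q_i$, Lemma~\ref{lm:id} gives
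\[
 \sum_if_i(q_i)(p_i-q_i)=-A-B-\sum_i(1-\beta_i)q_if_i(q_i).
\]
If $\beta_i>1$, then $f_i(q_i)\le0$. If $\beta_i<1$, then $q_if_i(q_i)\ge(q_i-\delta)f_i(q_i)\ge\Psi_i$ by convexity. In all cases, $(1-\beta_i)q_if_i(q_i)\ge\gamma_i\Psi_i$. With Lemma~\ref{lm:psi}(b), we obtain
\[
 \sum_if_i(q_i)(p_i-q_i)\le-\frac\delta3\Psi .
\]
The terms $f_i(q_i(t))(w_i(t)-p_i(t))$ are bounded martingale differences, so their time averages tend to $0$ almost surely. Calibration therefore forces $\frac1T\sum_{t\le T}\Psi(t)\to0$. The first two statements follow from Lemma~\ref{lm:regret}, using the boundedness of outputs for the second.

For the last statement, let $f$ be admissible with Lipschitz constant $K$. Extend it by its endpoint values, and let $F$ be an antiderivative with $0\le F\le\bar F$ on $[\delta,1-\delta]$. The sign restriction on $f$ gives $F(\clip(y))\le F(y)$ for all $y$. Hence
\[
 f(q_i(t))(w_i(t)-q_i(t))\ge\frac{F(q_i(t+1))-F(q_i(t))}{\alpha_i(t)}-\frac{K\alpha_i(t)}2 .
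\]
Since $1/\alpha_i(t)$ is nondecreasing, summation by parts shows that the sum over $t\le T$ is at least $-\bar F/\alpha_i(T)-\frac K2\sum_{t\le T}\alpha_i(t)$. Both terms are $o(T)$, which proves~\eqref{eq:cal}.
\qed\end{proof}

\end{document}
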